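# On the Approximate Capacity of Gaussian Relay Networks with Correlated Noises

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a source that communicates with a destination through $N$ full-duplex relays, when the Gaussian noises at the receivers have an arbitrary correlation matrix $K$. With independent noises, the capacity is known to within a gap that depends only on $N$. We show that this fails in general under correlation. For every network, a compress-and-forward scheme that ignores the correlation is within $\frac12\log(1/\det K)+0.77(N+2)$ bits of the cut-set bound. For $N\ge15$, no formula built from arithmetic, logarithms and finite-dimensional optimization improves on the order of the first term. The reason is that correlated noises allow a single flow to encode any interference network. A constant gap does survive, for every $K$, in the two basic topologies. For a chain of relays we achieve the cut-set bound to within $\frac12\log(1+(N+1)\pi e/6)$ bits. For the diamond network, with or without a direct link, we achieve it to within $(2N+5)\log(3N+6)$ bits.

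## I. Introduction

The capacity of Gaussian relay networks is unknown, but it can be approximated uniformly. Avestimehr, Diggavi and Tse [1] proved that, with one source and one destination, the cut-set bound is achievable to within a number of bits that depends only on the number of nodes. Noisy network coding [2], a network version of compress-and-forward (CF), gives the same conclusion with a small constant.

These results assume independent noises. When the noise is mostly interference from outside transmitters, several receivers hear the same interferers, and the correlation can be close to one. A relay that hears nothing but interference may then be valuable, because its observation can clean that of another node.

In this paper, we ask whether the capacity can still be characterized to within a constant gap, uniformly over the gains and the noise correlation. The answer is negative for general networks, and positive for chains and diamonds of any size.

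### A. Related work

The single-relay channel with correlated noises was studied by Zhang *et al.* [3]. Zhou and Yu [4] found its capacity to within $\frac12\log3$ bits. In [5] they turned to networks and considered a chain with two relays. They showed that noisy network coding with Gaussian inputs and quantizers has an unbounded gap there. They recovered a constant gap when the noise at the destination is independent of the other two. The general chain was not resolved. For the $N$-relay diamond network, the constant-gap results of [6], [7] assume independent noises.

Modulo operations are known to help against common interference. Sanderovich, Peleg and Shamai [8] used lattices for two relays with digital links to the destination, and found a setting in which the cut-set bound is strictly loose. Song and Devroye [9] treated two hops with an interference known at one terminal. Guo, Draper and Yu [10] recently applied modulo quantization to primitive relay and diamond channels with correlated noises. Looseness of the cut-set bound leaves open the possibility that some other expression approximates the capacity.

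Our starting point is an idea of Altieri, Rey Vega, Piantanida and Galarza [11]. They studied one relay in a Poisson field of interferers, where the noise correlation is random and hard to track. They fixed the compression variance and showed that no correlation lowers the CF rate by more than one bit. This reduces the analysis to independent noises at a bounded cost.

### B. Main Contributions

We first extend the argument of [11] to any network. This gives an approximation of the capacity with error $\frac12\log(1/\det K)+O(N)$. We then prove that this error has the best possible order among all formulas, in a sense defined below, when $N\ge15$. In particular, no formula has a constant gap. The proof embeds an arbitrary interference network in a network with a single flow. Reductions in this spirit are known for wired networks [12], [13].

We next prove constant-gap results for chains and diamonds, with arbitrary gains and arbitrary $K$. The first covers the network of [5] for all correlations, with a gap of $1.2$ bits. The second extends the constant-gap property of [4] to any number of parallel relays. In both cases we again reduce to independent noises at a bounded cost, but now the relays whiten the noise jointly, each one adding its own term to a modulo sum. Distributed computation of such sums goes back to [14], and to [15], [16] for Gaussian models.

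Section II gives the model and the known results that we use. Section III states the theorems. Section IV evaluates an example and Section V concludes. The proofs are in the appendices.

### Notation

Logarithms are in base 2. The symbols $\lfloor x\rfloor$ and $\{x\}$ denote the integer and fractional parts, applied entrywise to vectors, and $\equiv$ denotes equality modulo 1. We write $H(\cdot)$, $h(\cdot)$ and $I(\cdot\,;\cdot)$ for entropy, differential entropy and mutual information.

## II. General Considerations and Network Model

### A. Network Model and Preliminaries

The source is node $0$, the relays are nodes $1,\dots,N$ with $N\ge1$, and the destination is node $N+1$. Signals are real, and node $j$ receives

$$Y_j(t)=\sum_{k=0}^{N}G_{jk}X_k(t)+Z_j(t),\qquad 1\le j\le N+1 .$$

The noise vectors are i.i.d. in time with law $\mathcal N(0,K)$, where $K$ is positive definite. After scaling the outputs, $K$ has unit diagonal, so $0<\det K\le1$. All nodes know $G$ and $K$.

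**Definition II.1 (relay code).** A code of length $n$ maps a uniform message $M$ to $X_0^n$, lets $X_k(t)$ be a function of $Y_k(1),\dots,Y_k(t-1)$ for each relay $k$, and decodes $M$ from $Y_{N+1}^n$. Every node satisfies $\sum_tX_k(t)^2\le n$ surely. The capacity $C=C(G,K)$ is the supremum of the rates achievable with vanishing average error probability.

### B. Problem Statement and Bounds on the Capacity

A cut is a set $\Omega$ of nodes that contains the source and not the destination. Let $G_\Omega$ be the submatrix of $G$ with rows in $\Omega^c$ and columns in $\Omega$. Let $K_{\Omega^c}$ be the covariance of the noises in $\Omega^c$. The cut-set bound [17] gives

$$C\le\bar C:=\min_\Omega\ \max_\Sigma\ \frac12\log\frac{\det(K_{\Omega^c}+G_\Omega\Sigma G_\Omega^T)}{\det K_{\Omega^c}},\tag{1}$$

where $\Sigma$ ranges over covariance matrices with diagonal entries at most one. We also define

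$$R_0:=\min_\Omega\ \tfrac12\log\det(I+G_\Omega G_\Omega^T),$$

which does not depend on $K$. We want to approximate $C$ with an error that depends only on $N$. To state that this is impossible, we must say which expressions are allowed.

**Definition II.2 (formula).** For fixed $N$, a formula is a real function $\Phi(G,K)$ whose graph is first-order definable, with real constants, in the structure $\mathbb R_{\exp}=(\mathbb R,+,\cdot,<,\exp)$.

This class is closed under arithmetic, logarithms, case distinctions, and suprema or infima over finitely many real variables. It contains $\bar C$ and $R_0$. It also contains the usual rates of decode-, compress- and amplify-and-forward with Gaussian signals and finitely many optimized parameters. We use one property of it.

**Lemma II.1 (definable sets [18], [19]).** A subset of $\mathbb R^m$ that is definable in $\mathbb R_{\exp}$ is a finite union of sets, each of which is open or has Lebesgue measure zero.

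This is the cell decomposition theorem, together with Wilkie's theorem that $\mathbb R_{\exp}$ is o-minimal.

### C. Known Achievable Rates

*1) Noisy network coding.* Let the inputs be independent, and let each receiver, including the destination, pass $Y_j$ through its own test channel to obtain $\hat Y_j$. By [2, Thm. 1], and its standard extension to power constraints,

$$C\ge\min_\Omega\ \Big[I(X_\Omega;\hat Y_{\Omega^c}\mid X_{\Omega^c})-I(Y_\Omega;\hat Y_\Omega\mid X_0,\dots,X_N,\hat Y_{\Omega^c})\Big].\tag{2}$$

This does not require independent noises.

*2) Interference networks.* A $J$-pair interference network $\mathcal G$ is a Gaussian network with independent unit-variance noises and the power constraints above. It has transmitters $s_1,\dots,s_J$ that receive nothing, receivers $r_1,\dots,r_J$ that send nothing, and $\nu\ge0$ relays. Each $s_i$ has an independent message for $r_i$. We write $C_{\rm sym}$ for the supremum of the rates that all pairs can achieve simultaneously.

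**Lemma II.2 (three-user interference channel [20], [21]).** Let $Y_{r_i}=\sqrt P\sum_{j=1}^3H_{ij}X_{s_j}+Z_{r_i}$ for $i=1,2,3$, and put

$$d(H)=\limsup_{P\to\infty}\frac{C_{\rm sym}}{\frac12\log P}.$$

Then $d(H)\ge\frac12$ for almost every $H\in\mathbb R^{3\times3}$, and $d(H)<\frac12$ if all entries of $H$ are nonzero rational numbers.

The first part is the real interference alignment theorem of Motahari *et al.* [20], which gives each user half a degree of freedom. The second follows from the theorem of Etkin and Ordentlich [21] that the total degrees of freedom are below $3/2$ for such $H$.

## III. Gap Behavior

### A. Arbitrary networks

We start with the network version of the one-bit bound of [11].

**Lemma III.1 (rate gap in CF).** For every $G$ and $K$, noisy network coding with unit compression variance gives

$$C\ge R_0-\frac{N+1}{2}.$$

*Proof:* See Appendix A.

**Theorem III.1 (gap for any network).** For every $G$ and $K$,

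$$R_0-\frac{N+1}2\ \le\ C\ \le\ \bar C\ \le\ R_0+\frac12\log\frac1{\det K}+0.27(N+2).$$

*Proof:* See Appendix A.

In particular, $C(G,K)\ge C(G,I)-0.77(N+2)$, so correlation never costs more than a bounded number of bits per node. The benefit of correlation is unbounded, and the next result shows why it is hard to evaluate.

**Theorem III.2 (embedding of interference networks).** Let $\mathcal G$ be a $J$-pair interference network with $J\ge2$ and $\nu$ relays, and let $R>0$. Put $\mu=\min\{R,C_{\rm sym}\}$. The network $\mathcal N(\mathcal G,R)$ defined in (4) has one source, one destination and $\nu+5J$ relays, and its capacity satisfies

$$J(\mu-5)\ \le\ C\ \le\ (J-1)R+\mu+\frac J2 .\tag{3}$$

*Proof:* See Appendix B.

Suppose that we could estimate the capacity of these networks to within $g$ bits. By (3), the supremum of those $R$ for which the estimate is at least $J(R-5)-g$ would lie within $2g+5.5J$ bits of $C_{\rm sym}$. A constant-gap result of any form for correlated noises would therefore give one for every interference network. For formulas we obtain an unconditional statement.

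**Theorem III.3 (no formula has a constant gap).** Let $N\ge15$. For every formula $\Phi$ there are a constant $c>0$ and a sequence of networks with $N$ relays and $\det K\to0$ along which

$$|C(G,K)-\Phi(G,K)|\ \ge\ c\,\log\frac1{\det K}.$$

*Proof:* See Appendix C.

Thus the error in Theorem III.1 has the optimal order in $\det K$. Notice that the theorem applies to every formula, whether it comes from a coding scheme, a converse, or neither.

### B. Relay chains

In a chain, $Y_k=h_kX_{k-1}+Z_k$ for $1\le k\le N+1$. Define

$$\gamma_k=\frac{h_k^2}{\operatorname{Var}(Z_k\mid Z_{k+1},\dots,Z_{N+1})}.$$

This is the signal-to-noise ratio that hop $k$ would have if all later noises were known at its receiver. We assume $h_k\ne0$ for all $k$, since otherwise $C=\bar C=0$.

**Theorem III.4 (gap for chains).** For every chain and every $K$,

$$-\frac12\log\Big(\frac{\pi e}{6}\sum_{k=1}^{N+1}\frac1{\gamma_k}\Big)\ \le\ C\ \le\ \bar C\ \le\ \frac12\log\big(1+\min_k\gamma_k\big).$$

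Consequently, $\bar C-C\le\frac12\log\big(1+(N+1)\pi e/6\big)$.

*Proof:* See Appendix D.

No relay decodes, and no node needs to learn a noise sample. Each noise sample is the difference between an output known to one node and an input known to the previous node. Any linear correction is therefore a sum of local terms, which the relays accumulate modulo 1 on the way to the destination.

### C. Diamond networks

We treat the larger class in which all receivers hear the same superposition of the relay signals:

$$G_{jk}=a_jg_k\qquad(1\le j\le N+1,\ 1\le k\le N).$$

The gains from the source are arbitrary. The diamond network, with or without a direct link, is the case $a_1=\dots=a_N=0$.

**Theorem III.5 (gap for diamonds).** For every network of this class and every $K$,

$$\bar C-C\le(2N+5)\log(3N+6).$$

*Proof:* See Appendix E.

The scheme orders the relays by decreasing $|g_k|$ and whitens the noise in that order. The $k$th whitened observation then involves only the destination and the $k$ strongest relays. Each of these relays can transmit at the level of relay $k$. Together they imitate one relay that holds this observation, and the network behaves like one with independent noises.

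## IV. Numerical Results

We evaluate the closed forms of Theorem III.4 for a chain with two relays and one common interferer, so that all noise correlations equal $\rho$. This case is not covered by [5]. The three conditional variances are $(1-\rho)(1+2\rho)/(1+\rho)$, $1-\rho^2$ and $1$. We take $h_1^2=100$ and choose $h_2,h_3$ so that $\gamma_1=\gamma_2=\gamma_3$. Rates are in bits per channel use.

| $1-\rho$ | Hop-by-hop decoding | Lower bound | Upper bound |
|---|---|---|---|
| $10^{-1}$ | 3.33 | 3.66 | 4.70 |
| $10^{-2}$ | 3.33 | 5.31 | 6.35 |
| $10^{-4}$ | 3.33 | 8.63 | 9.67 |
| $10^{-6}$ | 3.33 | 11.95 | 13.00 |

Decoding at each hop does not use the correlation and stays at $R_0$. The modulo scheme follows the upper bound at a distance of about $1.05$ bits.

## V. Summary and Final Remarks

The constant-gap theorem for Gaussian relay networks extends to arbitrary noise correlation for chains and diamonds, and does not extend to general networks. In general, ignoring the correlation gives an error of $\frac12\log(1/\det K)+O(N)$, and no formula improves on this order once $N\ge15$.

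We do not know the smallest $N$ for which Theorem III.3 holds, or whether the dependence on $N$ in Theorems III.4 and III.5 is optimal. The constant $c$ in Theorem III.3 depends on the formula. Expressions that optimize over integers or over unboundedly many variables lie outside Definition II.2. For those, our result is the reduction of Theorem III.2.

## Appendix A. Proof of Lemma III.1 and Theorem III.1

In (2), take i.i.d. $\mathcal N(0,1)$ inputs and $\hat Y_j=Y_j+\hat Z_j$, with $\hat Z_j$ i.i.d. $\mathcal N(0,1)$. The two mutual informations are

$$\frac12\log\frac{\det(I+K_{\Omega^c}+G_\Omega G_\Omega^T)}{\det(I+K_{\Omega^c})}\qquad\text{and}\qquad\frac12\log\frac{\det(I+K)}{\det(I+K_{\Omega^c})}.$$

Their difference is at least $\frac12\log\det(I+G_\Omega G_\Omega^T)-\frac12\log\det(I+K)$. Hadamard's inequality gives $\det(I+K)\le2^{N+1}$, which proves the lemma.

For the upper bound, fix $\Omega$ and $\Sigma$. Put $b=|\Omega^c|$, $A=[\,I\ \ G_\Omega\,]$ and $D=\operatorname{diag}(K_{\Omega^c},\Sigma)$, so that $\operatorname{tr}D\le N+2$. The matrix $U=(AA^T)^{-1/2}A$ has orthonormal rows. By the arithmetic-geometric mean inequality,

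$$\frac{\det(K_{\Omega^c}+G_\Omega\Sigma G_\Omega^T)}{\det(I+G_\Omega G_\Omega^T)}=\det(UDU^T)\le\Big(\frac{N+2}{b}\Big)^b\le e^{(N+2)/e}.$$

The inequalities of Fischer and Hadamard give $\det K\le\det K_{\Omega^c}$. Substituting in (1) and using $(\log e)/(2e)<0.27$ completes the proof. ∎

## Appendix B. Proof of Theorem III.2

*Construction.* Put $p=2^R$ and $\Lambda=p^J$. The relays of $\mathcal N(\mathcal G,R)$ are the nodes of $\mathcal G$ and new nodes $u_i,v_i,w_i$, for $1\le i\le J$. The receivers $r_i$ and the relays of $\mathcal G$ observe the same outputs as in $\mathcal G$. The other outputs are

$$\begin{aligned}
Y_{u_i}&=\Lambda X_0+\Lambda S_i+Z_{u_i}, & Y_{s_i}&=\Lambda S_i+Z_{s_i},\\
Y_{v_i}&=\Lambda(X_{u_i}+X_{r_i})+Z_{v_i}, & Y_{w_i}&=pX_{v_i}+Z_{w_i},\\
Y_{N+1}&=\Lambda\textstyle\sum_iX_{w_i}+Z_{N+1}.
\end{aligned}\tag{4}$$

All the $S_i$ and $Z$'s are independent $\mathcal N(0,1)$. We divide $Y_{u_i}$ and $Y_{s_i}$ by $\sqrt{1+\Lambda^2}$ to put the network in the form of Section II. Only the noises at $u_i$ and $s_i$ are correlated, and

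$$\det K=\left(\frac{1+2\Lambda^2}{(1+\Lambda^2)^2}\right)^J.\tag{5}$$

*Upper bound.* Consider codes of rate $R'$ and length $n$ with vanishing error probability. All signals below are blocks of length $n$. Fano's inequality and data processing give

$$nR'\le I(M;Y_{w_1},\dots,Y_{w_J})+o(n).$$

The noises $Z_{w_j}$ are independent of $(M,X_{v_1},\dots,X_{v_J})$. Hence each $Y_{w_j}$ contributes at most $\frac n2\log(1+p^2)\le n(R+\frac12)$ in the chain rule. It follows that $R'\le JR+J/2$ and that, for every $i$,

$$nR'\le I(M;Y_{w_i})+n(J-1)(R+\tfrac12)+o(n).\tag{6}$$

The block $Y_{w_i}$ is a function of $Y_{u_i}$, $Y_{r_i}$ and independent noises. Put $T_i=\Lambda S_i+Z_{u_i}$. The pair $(T_i,Y_{r_i})$ is independent of $M$, so

$$\begin{aligned}
I(M;Y_{w_i})&\le I(M;Y_{u_i}\mid Y_{r_i})=h(Y_{u_i}\mid Y_{r_i})-h(T_i\mid Y_{r_i})\\
&\le h(Y_{u_i})-h(T_i)+I(T_i;Y_{r_i})\\
&\le\frac n2+I(X_{s_i};Y_{r_i}).
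\end{aligned}\tag{7}$$

In the last step we used two facts. First, $Y_{u_i}$ has average power at most $1+2\Lambda^2$, while $T_i$ is white Gaussian with variance $1+\Lambda^2$. Second, $T_i$, $X_{s_i}$, $Y_{r_i}$ form a Markov chain, since $S_i$ enters $\mathcal G$ only through $X_{s_i}$.

The blocks $X_{s_1},\dots,X_{s_J}$ are independent and satisfy the power constraints. Let the relays of $\mathcal G$ repeat their length-$n$ maps in successive blocks. This turns $\mathcal G$ into a memoryless interference channel whose symbols are blocks. Draw the codebook of $s_i$ from the law of $X_{s_i}$, and treat interference as noise. All the rates $I(X_{s_i};Y_{r_i})/n$ are then achievable simultaneously, so

$$\min_iI(X_{s_i};Y_{r_i})\le nC_{\rm sym}.$$

With (6) and (7), this gives $R'\le(J-1)R+C_{\rm sym}+J/2$. The two bounds on $R'$ give the right side of (3).

*Lower bound.* Assume $\mu>5$, and choose an integer $L$ with $\mu-1\le\log L<\mu$. The source sends $X_0=x/\Lambda$ with $x\in\{0,\dots,L^J-1\}$, so that $|X_0|\le1$. For each symbol, node $u_i$ computes $\lfloor Y_{u_i}/L^{i-1}\rfloor\bmod L$ and node $s_i$ computes $\lfloor Y_{s_i}/L^{i-1}\rfloor\bmod L$.

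These streams have rate $\log L$. They are forwarded by block codes in four pipelined stages.

1. Each $s_i$ sends its stream to $r_i$ over $\mathcal G$. This is possible because $\log L<C_{\rm sym}$.
2. Nodes $u_i$ and $r_i$ send their streams to $v_i$. This is possible because $2\log L<\frac12\log(1+\Lambda^2)$.
3. Node $v_i$ subtracts the second stream from the first, modulo $L$, and sends the result to $w_i$. This is possible because $\log L<R$.
4. The nodes $w_i$ send their streams to the destination. This is possible because $J\log L<\frac12\log(1+\Lambda^2)$.

Before encoding, each stream is shifted modulo $L$ by an independent uniform sequence known to all nodes. The channel codes then see independent uniform messages. The shifts are fixed at the end to values with small error probability. The rate loss from pipelining vanishes as the number of blocks grows.

Up to an event of vanishing probability, the destination sees a memoryless channel with input $x$ and outputs $(x_i+E_i)\bmod L$. Here $x_i$ is the $i$th digit of $x$ in base $L$, and

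$$E_i=\lfloor Y_{u_i}/L^{i-1}\rfloor-\lfloor Y_{s_i}/L^{i-1}\rfloor-\lfloor x/L^{i-1}\rfloor .$$

The integer $E_i$ differs from $(Z_{u_i}-Z_{s_i})/L^{i-1}+\frac12$ by at most $\frac32$. Its variance is therefore at most $(\sqrt2+\frac32)^2<8.5$, and

$$H(E_i)\le\tfrac12\log\big(2\pi e(8.5+\tfrac1{12})\big)<4 .$$

The outputs and the $E_i$ together determine $x$. With uniform $x$, an outer code thus achieves $J\log L-4J\ge J(\mu-5)$. ∎

## Appendix C. Proof of Theorem III.3

For $H\in\mathbb R^{3\times3}$ and $p>1$, let $\mathcal G$ be the channel of Lemma II.2 with $P=p^4$, and let $R=\log p$. The network $\mathcal N(\mathcal G,R)$ has 15 relays. If $N>15$, add isolated relays with independent noises. Write $C(H,p)$ and $\Phi(H,p)$ for the capacity and the value of the formula on this network.

The matrices $G$ and $K$ are semialgebraic functions of $(H,p)$, so $\Phi(H,p)$ is definable. By (5), $\log(1/\det K)=18\log p+O(1)$.

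Since $\frac12\log P=2\log p$, we have $\limsup C_{\rm sym}/\log p=2d(H)$. By (3) and Lemma II.2,

$$\limsup_{p\to\infty}\frac{C(H,p)}{\log p}\ \begin{cases}=3&\text{for almost every }H,\\[2pt] \le2+2d(H)<3&\text{if all }H_{ij}\in\mathbb Q\setminus\{0\}.\end{cases}\tag{8}$$

Suppose that the theorem fails for $\Phi$. Then $(C(H,p)-\Phi(H,p))/\log p\to0$ for every $H$, so (8) also holds with $\Phi$ in place of $C$. Consider the set

$$\mathcal H=\{H:\ \forall\epsilon>0\ \ \forall p_0>1\ \ \exists p>p_0\ \ \Phi(H,p)>(3-\epsilon)\log p\}.$$

It is definable and has full measure. By Lemma II.1 it contains a nonempty open set, and hence a matrix with nonzero rational entries. This contradicts the second line of (8). ∎

## Appendix D. Proof of Theorem III.4

For the cut $\Omega=\{0,\dots,k-1\}$, the only nonzero entry of $G_\Omega$ is $h_k$. Its value in (1) is $\frac12\log(1+\gamma_k)$, which gives the upper bound.

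*Normalization.* Fix $0<\Delta<\sqrt{12}$. Put $x_k=X_k/\Delta$, $y_k=Y_k/(\Delta h_k)$ and $z_k=Z_k/(\Delta h_k)$, so that $y_k=x_{k-1}+z_k$. Linear regression gives coefficients $\alpha_{kj}$, with $\alpha_{kk}=1$, such that

$$\eta_k=\sum_{j=k}^{N+1}\alpha_{kj}z_j$$

is independent of $z_{k+1},\dots,z_{N+1}$. The variables $\eta_k(t)$ are independent over $k$ and $t$, and $\eta_k(t)$ has variance $1/(\Delta^2\gamma_k)$.

*Scheme.* Let $[\,\cdot\,]$ denote reduction modulo 1 to $[-\frac12,\frac12)$. Let $v(1),\dots,v(n)$ be the codeword. Let $d_j(\tau)$ be i.i.d. uniform dithers on $[0,1)$, known to all nodes. Put $A_0(\tau)=v(\tau)$ and $B_0(\tau)=0$, and define

$$A_j(\tau)=\sum_{k=1}^j\alpha_{kj}\,y_j(\tau+k)\quad(1\le j\le N+1),$$

$$B_j(\tau)=\sum_{k=1}^j\alpha_{k,j+1}\,x_j(\tau+k)\quad(1\le j\le N).$$

Node $j$ knows these quantities at the end of time $\tau+j$. For $0\le j\le N$ and $1\le\tau\le n$, it sends

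$$x_j(\tau+j+1)=[A_j(\tau)-B_j(\tau)+d_j(\tau)],$$

and it sends zero at all other times. Subtracting $B_j$ is a form of modulo precoding against a known signal [22].

*Equivalent channel.* Substituting $y_j=x_{j-1}+z_j$ gives

$$\begin{aligned}
A_j(\tau)&=x_{j-1}(\tau+j)+B_{j-1}(\tau)+\sum_{k=1}^j\alpha_{kj}z_j(\tau+k)\\
&\equiv A_{j-1}(\tau)+d_{j-1}(\tau)+\sum_{k=1}^j\alpha_{kj}z_j(\tau+k).
\end{aligned}$$

We sum over $j$ and exchange the order of summation:

$$A_{N+1}(\tau)-\sum_{j=0}^Nd_j(\tau)\ \equiv\ v(\tau)+\sum_{k=1}^{N+1}\eta_k(\tau+k).$$

This is a memoryless additive channel modulo 1. Before reduction, its noise is Gaussian with variance $\sigma^2=\Delta^{-2}\sum_k\gamma_k^{-1}$. Reduction modulo 1 does not increase differential entropy, so a uniform input achieves $-\frac12\log(2\pi e\sigma^2)$.

*Power.* The dithers make the $n$ symbols of each node i.i.d. uniform, with power $\Delta^2/12<1$. A node stops transmitting if it is about to exceed its budget. By the law of large numbers, this has vanishing probability. We then fix the dithers to values with small error probability and let $\Delta\uparrow\sqrt{12}$. This proves the lower bound.

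Finally, put $\gamma=\min_k\gamma_k$ and $c=(N+1)\pi e/6$. We have shown $C\ge\max\{0,\frac12\log(\gamma/c)\}$. Considering $\gamma\le c$ and $\gamma>c$ separately gives $\frac12\log(1+\gamma)-C\le\frac12\log(1+c)$. ∎

## Appendix E. Proof of Theorem III.5

The analysis uses the distinguishability argument of [1], linear relay maps as in [23], and a count of noise patterns in the spirit of [24]. The new step is to split each relay map among several nodes.

*Whitening.* Relabel the relays and change signs so that $g_1\ge\dots\ge g_N\ge0$, and put $g_{N+1}=0$. In this appendix, $Y_0$ and $Z_0$ denote the output and the noise of the destination. Let $W=\sum_{k=1}^Ng_kX_k$.

The Cholesky factorization gives coefficients $\beta_{kj}$, $0\le j\le k\le N$, such that the variables $\tilde Z_k=\sum_{j\le k}\beta_{kj}Z_j$ are i.i.d. $\mathcal N(0,1)$. For suitable constants $\tilde h_k$ and $\tilde a_k$,

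$$\sum_{j=0}^k\beta_{kj}Y_j=\tilde h_kX_0+\tilde a_kW+\tilde Z_k,\qquad0\le k\le N.\tag{9}$$

Let $A_k$ be the $(k+1)\times2$ matrix with rows $(\tilde h_l,\ \tilde a_lg_{k+1})$, $0\le l\le k$. Put

$$F=\min_{0\le k\le N}\tfrac12\log\det(I+A_k^TA_k).$$

Consider the cut in which $\Omega^c$ consists of the destination and relays $1,\dots,k$. After whitening, it is the channel $A_k$ with inputs $X_0$ and $\sum_{j>k}(g_j/g_{k+1})X_j$, where the second input is absent if $g_{k+1}=0$. These inputs have total power at most $1+N^2$. Hence

$$\bar C\le F+\log(1+N^2).\tag{10}$$

*Encoding.* We use $B>N$ blocks of length $n$ and $2^{nBR}$ messages. Draw the following objects with i.i.d. entries uniform on $[0,1)$:

- codewords $\xi(m,b)\in\mathbb R^n$, for each message $m$ and block $b$;
- dithers $\theta_{kj}(b)\in\mathbb R^n$, for $1\le j\le k\le N$;
- matrices $\Theta_k(b,b')\in\mathbb R^{n\times n}$, for $1\le k\le N$ and $b'<b$.

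In block $b$ the source sends $\xi(m,b)$. For every $k\ge j$, relay $j$ computes

$$q_{kj}(b)=\lfloor\beta_{kj}Y_j(b)\rfloor,\qquad u_{kj}(b)=\Big\{\theta_{kj}(b)+\sum_{b'<b}\Theta_k(b,b')\,q_{kj}(b')\Big\}.$$

It sends

$$X_j(b)=\frac1{Ng_j}\sum_{k=j}^Ng_k\,u_{kj}(b),$$

or zero if $g_j=0$. All transmitted symbols lie in $[0,1)$, so the power constraints hold.

Put $q_k=\sum_{j=1}^kq_{kj}$, $q_0=0$ and $\theta_k=\sum_{j=1}^k\theta_{kj}$. Write $\sum_{j=1}^ku_{kj}=u_k+z_k$, where $u_k\in[0,1)^n$ and $z_k\in\{0,\dots,k-1\}^n$. Then

$$u_k(b)=\Big\{\theta_k(b)+\sum_{b'<b}\Theta_k(b,b')\,q_k(b')\Big\},\qquad W(b)=\sum_{k=1}^N\frac{g_k}N\big(u_k(b)+z_k(b)\big).\tag{11}$$

For $0\le k\le N$, define the integer vectors $\varepsilon_k(b)$ by

$$q_k(b)=\big\lfloor\tilde h_k\,\xi(m,b)+\tilde a_kW(b)-\beta_{k0}Y_0(b)\big\rfloor+\varepsilon_k(b).\tag{12}$$

By (9), every entry of $\varepsilon_k-\tilde Z_k$ is at most $N$ in absolute value.

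Let $\mathcal E$ be the set of integer arrays $(\varepsilon,z)$ in which $z_k(b)\in\{0,\dots,k-1\}^n$ and the entries of $\varepsilon$ have average absolute value at most $N+1$. Since $\mathbb E|\tilde Z_k|<1$, the true array lies in $\mathcal E$ with probability tending to one as $n\to\infty$.

The number of integer vectors of length $\ell$ with average absolute value at most $\lambda$ is at most $(e\sum_{i\in\mathbb Z}e^{-|i|/\lambda})^\ell\le(e(2\lambda+1))^\ell$. Therefore

$$|\mathcal E|\le Q^{nB},\qquad Q=N!\,\big(e(2N+3)\big)^{N+1}.$$

*Decoding.* A hypothesis is a message $m'$ together with an array $(\varepsilon',z')\in\mathcal E$. The destination knows $Y_0$, so for each hypothesis it can run (11) and (12) block by block. This produces vectors $u'_k(b)$, $W'(b)$ and $q'_k(b)$. The hypothesis is accepted if $q_0'(b)=0$ for all $b$. The decoder outputs the message of an accepted hypothesis.

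The true hypothesis reproduces the true vectors, so it is accepted whenever its array lies in $\mathcal E$.

*Error analysis.* Fix the sent message $m$ and a hypothesis with $m'\ne m$. Let $\mathcal T$ consist of $\xi(m,\cdot)$, the noises, and all the $u_{kj}(b)$. It determines all the true signals. Because of the dithers, the $u_{kj}(b)$ are i.i.d. uniform and independent of the codebook, the matrices and the noises. Hence the matrices $\Theta$ and the codeword $\xi(m',\cdot)$ are independent of $\mathcal T$. By (11),

$$u'_k(b)\equiv u_k(b)+\sum_{b'<b}\Theta_k(b,b')\big(q'_k(b')-q_k(b')\big).\tag{13}$$

Let $\mathcal F_b$ be generated by $\mathcal T$ and by $\xi(m',b')$ and $\Theta_k(b',\cdot)$, for all $b'<b$ and all $k$. Let $\kappa(b)$ be the largest $k\in\{0,\dots,N\}$ such that $q'_l(b')=q_l(b')$ for all $1\le l\le k$ and $b'<b$. Then $\kappa(b)$ is $\mathcal F_b$-measurable, $\kappa(1)=N$, and $\kappa$ is nonincreasing. Define the event

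$$D_b=\big(\kappa(b+1)=\kappa(b)\ \text{ and }\ q'_0(b)=0\big)\in\mathcal F_{b+1}.$$

We claim that

$$\mathbb P(D_b\mid\mathcal F_b)\le\delta^n,\qquad\delta=\pi N(N+3)\,2^{-F}.\tag{14}$$

Let $\kappa(b)=k$, and condition also on $\Theta_l(b,\cdot)$ for all $l\ne k+1$. If $k<N$, some integer difference in (13) with index $k+1$ is nonzero. So $u'_{k+1}(b)$ is uniform on $[0,1)^n$ and independent of $\xi(m',b)$. If $k=N$, let $u'_{N+1}(b)$ be an independent uniform dummy vector, which has no effect because $g_{N+1}=0$. In both cases, the $n$ coordinate pairs $\omega$ of $(\xi(m',b),u'_{k+1}(b))$ are i.i.d. uniform on the unit square.

On $D_b$ we have $q'_l(b)=q_l(b)$ for $0\le l\le k$. By (11) and (12), each pair $\omega$ must then satisfy $\tilde A\omega\in v+[0,1)^{k+1}$. Here $\tilde A=A_k\operatorname{diag}(1,1/N)$, and the vector $v$ is fixed by the conditioning.

Any two such points $\omega,\omega_0$ of the unit square satisfy

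$$\|\omega-\omega_0\|^2+\|\tilde A(\omega-\omega_0)\|^2\le k+3 .$$

The admissible points therefore lie in an ellipse of area $\pi(k+3)\det(I+\tilde A^T\tilde A)^{-1/2}$. Since $\det(I+\tilde A^T\tilde A)\ge N^{-2}\det(I+A_k^TA_k)$, this area is at most $\delta$. This proves (14).

The sequence $\kappa$ drops at most $N$ times. If the hypothesis is accepted, $D_b$ must therefore occur for at least $B-N$ values of $b$. By (14), this has probability at most $\binom BN\delta^{n(B-N)}$. A union bound over the hypotheses bounds the error probability by

$$o(1)+2^{nBR}\,Q^{nB}\binom BN\delta^{n(B-N)}.$$

We let $n\to\infty$, fix a good realization of the code, and then let $B\to\infty$. This gives $C\ge F-\log\big(\pi N(N+3)Q\big)$. With (10),

$$\bar C-C\le\log\big((1+N^2)\,\pi N(N+3)\,Q\big)\le\log\big(\pi\,6^{N+1}(N+2)^{2N+5}\big)\le(2N+5)\log(3N+6).\qquad∎$$

## References

[1] A. S. Avestimehr, S. N. Diggavi, and D. N. C. Tse, "Wireless network information flow: A deterministic approach," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

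[2] S. H. Lim, Y.-H. Kim, A. El Gamal, and S.-Y. Chung, "Noisy network coding," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[3] L. Zhang, J. Jiang, A. J. Goldsmith, and S. Cui, "Study of Gaussian relay channels with correlated noises," *IEEE Trans. Commun.*, vol. 59, 2011.

[4] L. Zhou and W. Yu, "Capacity of the Gaussian relay channel with correlated noises to within a constant gap," arXiv:1110.4999, 2011.

[5] L. Zhou and W. Yu, "On noisy network coding for a Gaussian relay chain network with correlated noises," arXiv:1110.5000, 2011.

[6] U. Niesen and S. N. Diggavi, "The approximate capacity of the Gaussian N-relay diamond network," arXiv:1008.3813, 2010.

[7] B. Chern and A. Özgür, "Achieving the capacity of the N-relay Gaussian diamond network within log N bits," arXiv:1207.5660, 2012.

[8] A. Sanderovich, M. Peleg, and S. Shamai, "Scaling laws and techniques in decentralized processing of interfered Gaussian channels," arXiv:0801.4129, 2008.

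[9] Y. Song and N. Devroye, "Structured interference-mitigation in two-hop networks," arXiv:1102.0964, 2011.

[10] Y. Guo, S. C. Draper, and W. Yu, "Modulo quantization coding for primitive relay and diamond channels with correlated noises," arXiv:2606.22313, 2026.

[11] A. Altieri, L. Rey Vega, P. Piantanida, and C. G. Galarza, "On the outage probability of the full-duplex interference-limited relay channel," arXiv:1403.7317, 2014.

[12] W. Huang, T. Ho, M. Langberg, and J. Kliewer, "Single-unicast secure network coding and network error correction are as hard as multiple-unicast network coding," *IEEE Trans. Inf. Theory*, vol. 64, 2018.

[13] S. Kamath, V. Anantharam, D. Tse, and C.-C. Wang, "The two-unicast problem," *IEEE Trans. Inf. Theory*, vol. 64, 2018.

[14] J. Körner and K. Marton, "How to encode the modulo-two sum of binary sources," *IEEE Trans. Inf. Theory*, vol. 25, 1979.

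[15] D. Krithivasan and S. S. Pradhan, "Lattices for distributed source coding: Jointly Gaussian sources and reconstruction of a linear function," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[16] B. Nazer and M. Gastpar, "Compute-and-forward: Harnessing interference through structured codes," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[17] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge Univ. Press, 2011.

[18] A. J. Wilkie, "Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function," *J. Amer. Math. Soc.*, vol. 9, 1996.

[19] L. van den Dries, *Tame Topology and O-minimal Structures*. Cambridge Univ. Press, 1998.

[20] A. S. Motahari, S. Oveis-Gharan, M.-A. Maddah-Ali, and A. K. Khandani, "Real interference alignment: Exploiting the potential of single antenna systems," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

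[21] R. H. Etkin and E. Ordentlich, "The degrees-of-freedom of the K-user Gaussian interference channel is discontinuous at rational channel coefficients," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[22] U. Erez, S. Shamai, and R. Zamir, "Capacity and lattice strategies for canceling known interference," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[23] A. Özgür and S. N. Diggavi, "Approximately achieving Gaussian relay network capacity with lattice codes," arXiv:1005.1284, 2010.

[24] M. Anand and P. R. Kumar, "A digital interface for Gaussian relay and interference networks: Lifting codes from the discrete superposition model," *IEEE Trans. Inf. Theory*, vol. 57, 2011.
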